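\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{Theorem}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rk}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The Dirichlet property of projective bundles]%
{A pigeonhole proof of the Dirichlet property \\ of projective bundles over a curve}
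\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14G15; Secondary 14H60, 14C20}

\begin{abstract}
Moriwaki proved that, on a projective bundle over a curve over $\overline{\FF}_p$,
every pseudo-effective $\QQ$-divisor is $\QQ$-effective, and likewise for $\RR$-divisors.
We give a short elementary proof, which uses neither semistability nor a splitting cover of the curve.
The extremal effective divisor is obtained as a determinant, by applying
the pigeonhole principle to Frobenius pull-backs.
\end{abstract}

\maketitle

\section*{Introduction}

The existence part of Dirichlet's unit theorem can be read as a statement on effectivity:
on the spectrum of the ring of integers of a number field, an arithmetic $\RR$-divisor
of non-negative degree becomes effective after adding a principal arithmetic $\RR$-divisor \cite{MoD}.
In \cite{Mo}, Moriwaki proposed a counterpart of this statement for projective varieties.

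To state it, let $\KK$ stand for $\QQ$ or $\RR$, and consider $\KK$-Cartier divisors
on a normal projective variety $X$ over an algebraically closed field.
We write $D \sim_{\KK} D'$ when $D - D'$ is a $\KK$-linear combination of principal divisors.
A divisor $D$ is {\em $\KK$-effective}, or has {\em the Dirichlet property},
if $D \sim_{\KK} D'$ for some effective $D'$.
It is {\em big} if it is the sum of an ample $\QQ$-Cartier divisor and a $\KK$-effective divisor,
and {\em pseudo-effective} if its sum with every big divisor is big.

\begin{Question}[Moriwaki]
Over $\overline{\FF}_p$, does every pseudo-effective $\KK$-Cartier divisor have the Dirichlet property?
\end{Question}

For $\KK = \RR$, there is a counterexample on a product of elliptic curves \cite[Section~3]{Mo}.
For $\KK = \QQ$, a positive answer on surfaces would settle Keel's question \cite[Question~0.9]{Keel}
whether a divisor of positive degree on every curve is ample.
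Biswas and Subramanian \cite{BS} answered Keel's question for $\PP^1$-bundles over a curve.
Their result is a consequence of the main theorem of \cite{Mo}, which is the subject of this note.

\begin{Theorem}[{\cite[Theorem~0.4]{Mo}}]
\label{thm:main}
Let $E$ be a locally free sheaf of rank $r \geq 1$ on a smooth projective curve $C$
over $k = \overline{\FF}_p$, and let $\KK$ be $\QQ$ or $\RR$.
Then every pseudo-effective $\KK$-Cartier divisor on
$\PP(E) = \Proj\left(\bigoplus_{m \geq 0} \Sym^m(E)\right)$ is $\KK$-effective.
\end{Theorem}

We know of two earlier proofs: the original one, and that of Biswas, Garge and Hanumanthu \cite{BGH},
who treat Grassmann bundles.
Both compute the pseudo-effective cone from a Harder--Narasimhan filtration
(following \cite{Nakayama} and \cite{BHP}, respectively),
split $E$ into invertible sheaves on a finite cover of $C$ by a theorem of Biswas and Parameswaran \cite{BP},
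and descend an effective divisor from the cover.
As presented in \cite{Mo}, these steps rest on three theorems:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item
Some Frobenius pull-back of $E$ has strongly semistable Harder--Narasimhan quotients \cite{Langer}.

\item
Tensor products and symmetric powers preserve strong semistability \cite{RR}.

\item
Over $\overline{\FF}_p$, a strongly semistable sheaf with trivial determinant
becomes trivial on a finite cover (cf. \cite{LS}, \cite{BS}).
\end{enumerate}

The proof below needs none of these steps or theorems.
Its tools are the Riemann--Roch theorem, Serre duality, and the finiteness of the class number of a curve over a finite field.
We pull back $E$ by Frobenius until the number of direct summands stops growing.
The further pull-backs of each summand are then indecomposable, so they repeat up to twist.
If a summand has rank $s$, then $s$ repetitions give a determinant in a symmetric power of $E$ itself.
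For a summand of largest slope, this determinant defines the extremal effective divisor.

The ingredients are classical.
Lemma~\ref{lem:indec} is Atiyah's argument on maximal splittings \cite[Part~I]{Atiyah},
together with its well-known consequence over a finite field.
The use of the pigeonhole principle on Frobenius pull-backs goes back to Lange and Stuhler \cite{LS}, and also underlies (iii).
Embedding Frobenius pull-backs in symmetric powers, and using them to remove a bounded error,
are standard devices in the theory of ample bundles (cf. \cite{HartsAmple}, \cite{Barton}).
The determinant is modelled on that of Moore \cite{Moore}.
What we believe to be new is their combination in the proof of Proposition~\ref{prop:max}.

\section{Preliminaries}

Let $B$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\FF_q$,
with a rational point $P$.
All sheaves on $B$, and all their decompositions, are taken over $\FF_q$.
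For a non-zero locally free sheaf $V$ on $B$, we put
\[
\mu(V) := \deg(V)/\rank(V)
\quad\text{and}\quad
V^{(n)} := (F^n)^*(V) \quad (n \geq 0),
\]
where $F : B \to B$ is the $q$-th power Frobenius morphism.
This morphism is flat of degree $q$, and $\mu(V^{(n)}) = q^n \mu(V)$.
A {\em flag} of $V$ is a filtration $0 = V_0 \subset V_1 \subset \cdots \subset V_s = V$
whose {\em quotients} $L_i := V_i/V_{i-1}$ are invertible.
Any complete flag of the generic fiber of $V$ induces one.
We use two elementary facts.
\begin{enumerate}
\renewcommand{\labelenumi}{(F\arabic{enumi})}
\item \label{fact:sym}
If $V$ has a flag with quotients of degree at most $c$, then every invertible subsheaf $M$ of $\Sym^m(V)$
has degree at most $mc$.
Indeed, $\Sym^m(V)$ has a flag with quotients
$L_1^{\otimes m_1} \otimes \cdots \otimes L_s^{\otimes m_s}$, where $m_i \geq 0$ and $\sum m_i = m$,
and $M$ maps non-trivially to one of them.

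\item \label{fact:pic}
The group $\Pic^0(B)$ of divisor classes of degree $0$ is finite,
since every class of degree $g$ contains one of the finitely many effective divisors of that degree.
Applying this to the finite extensions of $\FF_q$, we see that $\Pic^0(B_{\overline{\FF}_q})$ is a torsion group.
\end{enumerate}

\begin{Lemma}
\label{lem:indec}
Fix a positive integer $s$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\item
An indecomposable locally free sheaf $V$ of rank $s$ on $B$ has a flag whose quotients satisfy
$\vert \deg(L_i) - \mu(V) \vert \leq 2gs^2$.

\item
Up to isomorphism and tensoring with invertible sheaves, there are only finitely many such $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Choose successively $L_i = V_i/V_{i-1}$ to be an invertible subsheaf of $V/V_{i-1}$ of the largest degree, say $d_i$.
It exists by (F\ref{fact:sym}) with $m = 1$, and it is saturated by maximality, so that $V/V_i$ is again locally free.

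Let $1 \leq i < s$. By the choice of $d_i$, the rank two sheaf $(V_{i+1}/V_{i-1})(-(d_i+1)P)$ has no non-zero section.
By Riemann--Roch, its Euler characteristic is $d_{i+1} - d_i - 2g$. Hence
\begin{equation}
\label{eqn:up}
d_{i+1} - d_i \leq 2g \qquad (1 \leq i < s).
\end{equation}
On the other hand, $\Ext^1(V/V_i, V_i) \neq 0$ because $V$ is indecomposable.
By the long exact sequences of $\Ext$, there are $a \leq i < b$ with
\[
\Ext^1(L_b, L_a) = H^1(B, L_a \otimes L_b^{-1}) \neq 0,
\]
so that $d_a - d_b \leq 2g-2$ by Serre duality. Together with \eqref{eqn:up}, this gives
\begin{align*}
d_i - d_{i+1} & = (d_i - d_a) + (d_a - d_b) + (d_b - d_{i+1}) \\
& \leq 2g(i-a) + 2g + 2g(b-i-1) \leq 2gs.
\end{align*}
Thus any two of $d_1, \ldots, d_s$ differ by at most $2gs^2$. As $\mu(V)$ is their average, (1) follows.

(2) After twisting by a multiple of $P$, we have $0 \leq \mu(V) < 1$.
By (1) and (F\ref{fact:pic}), there are then finitely many possibilities for each $L_i$.
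Given $V_{i-1}$ and $L_i$, there are finitely many possibilities for $V_i$,
because $\Ext^1(L_i, V_{i-1})$ is a finite-dimensional vector space over $\FF_q$.
\end{proof}

\begin{Lemma}
\label{lem:digits}
Let $V$ be a locally free sheaf on $B$, and let $n_1, \ldots, n_s$ be distinct non-negative integers.
Then there is an injective homomorphism
\[
V^{(n_1)} \otimes \cdots \otimes V^{(n_s)} \hookrightarrow \Sym^{q^{n_1} + \cdots + q^{n_s}}(V).
\]
\end{Lemma}

\begin{proof}
The map $v \mapsto v^{q^n}$ from $V$ to $\Sym^{q^n}(V)$ is additive and sends $hv$ to $h^{q^n}v^{q^n}$ for $h \in \OO_B$.
Hence it induces an $\OO_B$-linear map $V^{(n)} \to \Sym^{q^n}(V)$.
We take the product of these maps for $n = n_1, \ldots, n_s$.
If $x_1, \ldots, x_r$ is a local basis of $V$, then the induced basis of the tensor product is sent to the monomials
\[
x_{i_1}^{q^{n_1}} \cdots x_{i_s}^{q^{n_s}} \qquad (1 \leq i_1, \ldots, i_s \leq r).
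\]
These are pairwise distinct, since the base $q$ expansion of the exponent of $x_i$ determines the set $\{ j \mid i_j = i \}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the notation of the previous section.
The theorem will be a translation of the next statement into the language of divisors.

\begin{Proposition}
\label{prop:max}
For every non-zero locally free sheaf $V$ on $B$, there is $\tau \in \QQ$ with the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}
\item
$\deg(M) \leq m\tau$ for all $m \geq 0$ and all invertible subsheaves $M \subseteq \Sym^m(V)$.

\item
$\deg(M) = m\tau$ for some $m \geq 1$ and some invertible subsheaf $M \subseteq \Sym^m(V)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $r = \rank(V)$. Among all $e \geq 0$ and all decompositions
\[
V^{(e)} = G_1 \oplus \cdots \oplus G_t \qquad (G_i \neq 0),
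\]
choose one with $t$ as large as possible; note that $t \leq r$.
Then $G_i^{(n)}$ is indecomposable for all $i$ and all $n \geq 0$,
since otherwise $V^{(e+n)}$ would have more than $t$ summands.
Let $G$ be one of the $G_i$ of largest slope, and put $\tau := \mu(G)/q^e$.

\medskip
(1) By Lemma~\ref{lem:indec}~(1), applied to each summand,
$V^{(e+n)} = \bigoplus_i G_i^{(n)}$ has a flag with quotients of degree at most $q^{e+n}\tau + 2gr^2$.
As $M^{(e+n)} \subseteq \Sym^m(V^{(e+n)})$, (F\ref{fact:sym}) yields
\[
q^{e+n} \deg(M) \leq m\left(q^{e+n}\tau + 2gr^2\right).
\]
Dividing by $q^{e+n}$ and letting $n \to \infty$, we obtain $\deg(M) \leq m\tau$.

\medskip
(2) Let $s = \rank(G)$. By Lemma~\ref{lem:indec}~(2) and the pigeonhole principle, there are
integers $0 \leq n_1 < \cdots < n_s$, a locally free sheaf $W$ of rank $s$ and invertible sheaves $N_1, \ldots, N_s$ such that
\[
G^{(n_j)} \simeq W \otimes N_j \qquad (j = 1, \ldots, s).
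\]
We set
\[
M := \det(W) \otimes N_1 \otimes \cdots \otimes N_s
\quad\text{and}\quad
m := q^{e+n_1} + \cdots + q^{e+n_s}.
\]
The antisymmetrization map $\det(W) \to W^{\otimes s}$, given by
\[
w_1 \wedge \cdots \wedge w_s \longmapsto \sum\nolimits_{\sigma \in \mathfrak{S}_s} \sgn(\sigma)\, w_{\sigma(1)} \otimes \cdots \otimes w_{\sigma(s)},
\]
is injective in any characteristic: for a local basis $w_1, \ldots, w_s$, the right side is a signed sum of distinct basis vectors.
Combining it with Lemma~\ref{lem:digits}, we get
\[
M \hookrightarrow \bigotimes_{j=1}^s (W \otimes N_j) \simeq \bigotimes_{j=1}^s G^{(n_j)}
\hookrightarrow \bigotimes_{j=1}^s V^{(e+n_j)} \hookrightarrow \Sym^m(V).
\]
Finally,
\[
\deg(M) = \sum_{j=1}^s \left( \mu(W) + \deg(N_j) \right) = \sum_{j=1}^s q^{n_j}\mu(G) = m\tau.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a finite subfield $\FF_q$ of $k$ over which $C$, $E$ and a point $P \in C(k)$ are defined.
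Thus $C = B_k$ and $E = V_k$, with $B$ and $V$ as above.
Let $D$ be a pseudo-effective $\KK$-Cartier divisor on the smooth variety $X := \PP(E)$, and let $H$ be an ample divisor on $X$.
For every $n \geq 1$, the divisor $D + H/n$ is big, and hence $\KK$-effective.

If $r = 1$, then $X = C$, and letting $n \to \infty$ shows that $\deg(D) \geq 0$.
As $D \sim_{\KK} \deg(D) P$ by (F\ref{fact:pic}), the theorem holds in this case.

Suppose that $r \geq 2$. Let $f : X \to C$ be the projection and $\Theta$ a divisor of $\OO_X(1)$.
Recall that $\Pic(X)$ is generated by $\Theta$ and $f^*\Pic(C)$, and that
$f_*\OO_X(m\Theta)$ is $\Sym^m(E)$ for $m \geq 0$ and zero for $m < 0$
\cite[Chapter~II, Exercise~7.9 and Proposition~7.11]{Harts}.
With $\tau$ as in Proposition~\ref{prop:max}, we set
\[
\Phi := f^*(P) \quad\text{and}\quad Z := \Theta - \tau\Phi.
\]
The subsheaf $M$ in Proposition~\ref{prop:max}~(2) gives a non-zero section of $\OO_X(m\Theta) \otimes f^*(M_k)^{-1}$.
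By (F\ref{fact:pic}), its divisor is $\QQ$-linearly equivalent to $mZ$. Hence $Z$ is $\QQ$-effective.

Again by (F\ref{fact:pic}), every Cartier divisor on $X$ has a positive multiple
which is linearly equivalent to an integral combination of $\Theta$ and $\Phi$.
So every $\KK$-Cartier divisor $\Delta$ satisfies
\[
\Delta \sim_{\KK} a(\Delta) Z + b(\Delta) \Phi
\]
for some $a(\Delta), b(\Delta) \in \KK$.
Intersecting with a line in a fiber and with a curve dominating $C$ shows that these coefficients are unique.
Thus $a$ and $b$ are $\KK$-linear and invariant under $\sim_{\KK}$.
It remains to prove that $a(D) \geq 0$ and $b(D) \geq 0$.

Let $\Gamma$ be a prime divisor on $X$, and choose integers $l > 0$, $m$ and $d$ with
\[
l\Gamma \sim m\Theta - d\Phi = mZ + (m\tau - d)\Phi.
\]
Since $l\Gamma$ is effective, we have $m \geq 0$ and
\[
H^0\left(B, \Sym^m(V)(-dP)\right) \otimes_{\FF_q} k = H^0\left(X, \OO_X(m\Theta - d\Phi)\right) \neq 0.
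\]
Therefore $\OO_B(dP)$ embeds in $\Sym^m(V)$, and $d \leq m\tau$ by Proposition~\ref{prop:max}~(1).
This shows that $a$ and $b$ are non-negative on prime divisors, and hence on all $\KK$-effective divisors.
In particular,
\[
a(D) + a(H)/n \geq 0 \quad\text{and}\quad b(D) + b(H)/n \geq 0
\]
for all $n \geq 1$. Letting $n \to \infty$ completes the proof.
\end{proof}

\begin{Remark}
The proof gives an equation for the extremal divisor.
In the notation of the proof of Proposition~\ref{prop:max}~(2), trivialize the $N_j$ locally,
let $w_1, \ldots, w_s$ be a local basis of $W$,
and let $\psi_j$ be the map $W \otimes N_j \simeq G^{(n_j)} \to \Sym^{q^{e+n_j}}(V)$.
Then the divisor is defined locally over $C$ by
\[
\det\left( \psi_j(w_i) \right)_{1 \leq i, j \leq s} = 0.
\]
This is a twisted form of Moore's determinant $\det\bigl(x_i^{q^{j-1}}\bigr)$ \cite{Moore},
whose zero locus is the union of the $\FF_q$-rational hyperplanes of $\PP^{s-1}$.
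\end{Remark}

\end{document}
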